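\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Crho}{\mathsf{C}_\rho}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1:}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\KL}{KL}

\title{The EM Algorithm is Minimax Optimal for Symmetric Gaussian Mixtures with Known or Unknown Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
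\maketitle

\begin{abstract}
We analyze the EM algorithm on $n\gtrsim d$ samples from $\frac{1+\rho_*}{2}N(\theta_*,I_d)+\frac{1-\rho_*}{2}N(-\theta_*,I_d)$. Let $\sigma=\min\{|\rho_*|+\|\theta_*\|,1\}$. When $\rho_*>0$ is known, EM started at zero attains the minimax rate $\min\{\sigma^{-1}\sqrt{d/n},(d/n)^{1/4}\}$, up to a universal constant, in $\tilde O(\sigma^{-2})$ iterations. This removes from the theorem of Weinberger and Bresler the logarithmic factor and all restrictions on the size of $\rho_*$ and $\theta_*$. When $\rho_*$ is unknown and bounded away from $\pm1$, we show that the ordinary joint iteration, from a small random start, is optimal for estimating $\theta_*$ whenever any estimator can have small relative error. The price of the unknown weight is an additive term $1/(\min\{\|\theta_*\|,1\}\sqrt n)$, which does not depend on $d$. This determines the minimal separation for joint estimation, a question those authors left open.
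\end{abstract}

\section{Introduction}

The expectation-maximization (EM) algorithm \cite{DLR} is the standard method for fitting mixtures. Its finite-sample behavior is best understood for the symmetric two-component Gaussian mixture. Local convergence for well-separated components was proved in \cite{BWY}. Wu and Zhou \cite{WZ} treated equal weights without separation, and Weinberger and Bresler \cite{WB} treated unequal but known weights. The last two results are optimal up to logarithmic factors.

This paper obtains the exact rate for every known weight. It then obtains the exact rate when the weight is estimated along with the mean, as it usually is in practice.

\subsection{EM for two-component Gaussian mixture}

We observe $n$ independent copies of $X=S\theta_*+Z$, where $Z\sim N(0,I_d)$ and $S$ is an independent sign with $\E S=\rho_*$. The law of $X$ is $P_{\theta_*,\rho_*}$. Write $\E_n$ for the sample average and $\beta=\tanh^{-1}\rho$. The EM updates are
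\begin{equation}\label{eq:EM}
\theta_{t+1}=f_n(\theta_t,\rho_t):=\E_n\big[X\tanh(\ip{\theta_t}{X}+\beta_t)\big],\qquad
\rho_{t+1}=\E_n\big[\tanh(\ip{\theta_t}{X}+\beta_t)\big].
\end{equation}
The \emph{mean iteration} uses only the first update, with $\rho_t\equiv\rho_*$. The \emph{joint iteration} uses both. The losses are $\ell(\theta,\theta_*)=\|\theta-\theta_*\|$ and $\ell_0(\theta,\theta_*)=\min_\pm\|\theta\pm\theta_*\|$.

\paragraph{Known weight.}
The main theorem of \cite{WB} assumes that $\|\theta_*\|$ is bounded and that $\rho_*$ is bounded away from $1$. If also $\rho_*\gtrsim(d\log n/n)^{1/4}$, it shows that the mean iteration started at zero reaches error $\sqrt{d\log n/n}/\max\{\rho_*,\|\theta_*\|\}$. For $\|\theta_*\|\gtrsim\rho_*$ it allows about $1/(\rho_*\|\theta_*\|)$ iterations. For smaller $\rho_*$ it changes the algorithm, running the balanced iteration of \cite{WZ} and estimating the sign separately.

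\paragraph{Unknown weight.}
Xu, Hsu and Maleki \cite{XHM18} proved global convergence of the population joint iteration. They deduced consistency for fixed parameters, without a rate. In \cite[Section 2.5]{WB} it is noted that for $\|\theta_*\|\gtrsim1$ one can estimate the mean first and the weight afterwards. The rates of EM in general, and the minimal separation, are posed there as open problems. We know of no later solution.

\subsection{Main results}

Fix a confidence parameter $r\ge1$ and set
\[
\omega=\sqrt{\tfrac{d+r}{n}},\quad \omega_1=\sqrt{\tfrac rn},\quad \eta=\|\theta_*\|,\quad \bar\eta=\min\{\eta,1\},\quad \sigma=\min\{\eta+|\rho_*|,1\},\quad \lambda=\bar\eta\sigma .
\]

\begin{thm}[Known weight]\label{thm:known}
There is a universal constant $C$ such that the following holds for all $\theta_*\in\R^d$, $\rho_*\in(0,1]$ and $n\ge C(d+r)$. With probability at least $1-Ce^{-r}-C(d+r)^{-1/3}$, the mean iteration with $\theta_0=0$ satisfies
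\[
\ell_0(\theta_t,\theta_*)\le C\min\Big\{\frac\omega\sigma,\sqrt\omega\Big\}\qquad\text{for all }t\ge\frac{C}{\sigma^2+\omega}\log\Big(2+\frac{\eta}{\rho_*}+\frac\eta\omega\Big).
\]
If $\rho_*\bar\eta\ge C\omega_1$, then $\ell_0$ may be replaced by $\ell$. For $\rho_*=0$ the bound on $\ell_0$ holds when $\theta_0$ is uniform on the sphere of radius $n^{-2}$, with $\log(n+\eta)$ as the logarithm.
\end{thm}

\begin{thm}[Unknown weight]\label{thm:joint}
Let $\Crho\in[\frac12,1)$. There are constants $K,C$, depending only on $\Crho$, such that the following holds for all $\theta_*\in\R^d$, $|\rho_*|\le\Crho$ and $n\ge C(d+r)$. Run the joint iteration from $(\theta_0,\beta_0)$ uniform on the sphere of radius $n^{-2}$ in $\R^{d+1}$. Then, with probability at least $1-Ce^{-r}-Cn^{-1/2}$:
\begin{enumerate}
\item If $\lambda<K\omega$, then $\ell_0(\theta_t,\theta_*)\le C\sqrt\omega$ for all $t$.
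\item If $\lambda\ge K\omega$, then
\[
\ell_0(\theta_t,\theta_*)\le C\Big(\frac\omega\sigma+\min\Big\{\frac{\omega_1}{\bar\eta},\sqrt{\omega_1}\Big\}\Big)\qquad\text{for all }t\ge\mathsf T:=\frac{C\lambda^2\log(n+\eta)}{(\bar\eta^2+\omega_1)^3}.
\]
If also $\bar\eta^2\ge K\omega_1$, then $|\pm\rho_t-\rho_*|\le C(\omega/\bar\eta+|\rho_*|\omega_1/\bar\eta^2)$ for $t\ge\mathsf T$, where $\pm$ is the sign of $\ip{\theta_t}{\theta_*}$.
\end{enumerate}
\end{thm}

\paragraph{Interpretation of results.}
Taking $r$ to be a large constant gives probability $0.99$, with $\omega\asymp\sqrt{d/n}$ and $\omega_1\asymp n^{-1/2}$. Taking $r=d\log n$ gives probability $1-o(1)$ and recovers the error bound of \cite{WB}. Theorem~\ref{thm:minimax} in Appendix~\ref{app:minimax} gives the local lower bounds
\[
\min\Big\{\eta,\ \frac1\sigma\sqrt{\frac dn}\Big\}\ \ \text{(known weight)},\qquad
\min\Big\{\eta,\ \frac1\sigma\sqrt{\frac dn}+\frac1{\bar\eta\sqrt n}\Big\}\ \ \text{(unknown weight)}.
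\]
So EM is optimal up to a constant whenever an error $o(\eta)$ is possible. In all cases its error is at most the global minimax rate $(d/n)^{1/4}$. In particular:
\begin{itemize}
\item With unknown weight, relative error $o(1)$ is possible exactly when $\bar\eta\sigma\gg\sqrt{d/n}$ and $\bar\eta\gg n^{-1/4}$. In that range the unknown weight costs nothing if $\bar\eta\gtrsim|\rho_*|/\sqrt d$.
\item With known weight, EM finds the sign of $\theta_*$ once $\rho_*\bar\eta\gtrsim n^{-1/2}$, and no estimator can do so below this level. The sign step of \cite{WB} needs $\rho_*\eta\gtrsim\sqrt{d\log n/n}$.
\item For $\rho_*=0$ the logarithmic factors of \cite{WZ} disappear from both the error and the sample size, at a smaller initial norm than the one used there.
\end{itemize}

\subsection{Discussion of proof ideas}

Near the origin EM resembles the power method. This was observed in \cite{DTZ}, and \cite{SS} exploits the same phenomenon in matrix sensing. We compare EM with its linearization in the space $\R^n$ of samples, where rotational invariance makes the linearized iterates delocalized. This replaces the leave-one-coordinate-out argument of \cite{WZ}.

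For known weight, we replace the comparison between different weights in \cite{WB} by one explicit contraction estimate, valid for all parameters.

For unknown weight, we use the first two moments $m=\rho\|\theta\|$ and $q=\|\theta\|^2$ as coordinates, because the model is regular in them. A count of sign changes then gives a Polyak--\L ojasiewicz inequality. Related variation-diminishing arguments appear in \cite{WB}. When $\eta\ll|\rho_*|$, EM first matches the sample mean and then drifts slowly along the curve $\rho\theta\approx\E_nX$, whose population version is the reference curve of \cite{XHM18}. We track the drift with $\|\theta\|^2+\log(1-\rho^2)$, an analogue of the balancing invariants of gradient descent \cite{DHL}.

\subsection{Other known results}

The balanced population iteration was analyzed in \cite{XHM16,DTZ}, and the over-specified case $\theta_*=0$ in \cite{Dw}. Rates for EM with unknown weights are known for well-separated Gaussian mixtures with good initialization \cite{BKL}. They are also known for mixed linear regression in the noiseless and over-specified cases \cite{LH1,LH2}. Global minimax rates for general location mixtures, attained by other estimators, are given in \cite{DWYZ}.

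\subsection{Notational conventions}

Constants $c,C$, and those implicit in $\lesssim,\asymp,O(\cdot)$, depend only on constants fixed earlier, and on $\Crho$ when the weight is unknown. The constant $K$ is fixed last, and $\omega$ is as small as needed. Let $\bar X=\E_nX$, $\Sigma_n=\E_n[XX^\top]$, $\Sigma=\E[XX^\top]$ and $u_*=\theta_*/\eta$. For a parameter $(\theta,\rho)$ write $\theta=su$ with $s\ge0$ and $\|u\|=1$, and put
\begin{gather*}
m=\rho s,\qquad q=s^2,\qquad \mu=|m|+q,\qquad \alpha=\ip u{\theta_*},\\
T=\tanh(\ip\theta X+\beta),\qquad A=\E[ST],\qquad Q=\E[T^2].
\end{gather*}
By Stein's identity, the population map is
\begin{equation}\label{eq:stein}
f(\theta,\rho):=\E[XT]=A\theta_*+(1-Q)\theta .
\end{equation}
The log-likelihood relative to $N(0,I_d)$ is $L_n=\E_n\,l(m,q;\ip uX)$, where
\[
l(m,q;x)=-\frac q2+\log\Big(\cosh(\sqrt q\,x)+m\frac{\sinh(\sqrt q\,x)}{\sqrt q}\Big).
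\]
Let $L_{n,m}=\E_n\partial_ml$ and $L_{n,q}=\E_n\partial_ql$, and define $L,L_m,L_q$ with $\E$ in place of $\E_n$. We write $\Delta$ for the increment from time $t$ to $t+1$ and often omit $t$. The joint iteration satisfies
\begin{equation}\label{eq:basic}
\begin{gathered}
\Delta\theta=\nabla_\theta L_n,\qquad \ip u{\Delta\theta}=\rho L_{n,m}+2sL_{n,q},\qquad \Delta\rho=(1-\rho^2)sL_{n,m},\\
g_t:=\Delta L_n\ge\tfrac12\|\Delta\theta\|^2+\tfrac12(\Delta\rho)^2 .
\end{gathered}
\end{equation}
The last line is the usual ascent property of EM together with Pinsker's inequality. The mean iteration also increases $L_n$.

\subsection{Organization}
Section~\ref{sec:detail} states the intermediate results, and Sections~\ref{sec:pf-start}--\ref{sec:pf-joint} prove them and the two theorems. Appendix~\ref{app:conc} contains the concentration arguments, and Appendix~\ref{app:minimax} the lower bounds.

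\section{Detailed results}\label{sec:detail}

\subsection{Concentration of the empirical EM iteration}\label{sec:conc}

Standard bounds \cite[Chapters 2 and 4]{V} give an event $\cE$ of probability at least $1-Ce^{-r}$ on which
\begin{equation}\label{eq:E}
\|\E_nZ\|+\|\E_n[SZ]\|+\|\E_n[ZZ^\top]-I\|\le C\omega,\qquad |\E_nS-\rho_*|\le C\omega_1 .
\end{equation}
On $\cE$ we have $\|\Sigma_n-\Sigma\|+\|\bar X-\rho_*\theta_*\|\le C(1+\eta)\omega$, and all iterates satisfy $s\le\eta+2$. We work on $\cE$ throughout. We add to it, without further comment, finitely many events whose failure probability is allowed by the theorem being proved.

In the next two lemmas $R$ is a constant, $\eta\le R$ and $s\le R+2$. The first sharpens the relative deviation bounds of \cite{WZ,WB}.

\begin{lem}\label{lem:conc}
Fix $\bar\rho<1$. With probability at least $1-Ce^{-r}$, uniformly in $\theta$ and $|\rho|\le\bar\rho$:
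\begin{enumerate}
\item $\|(f_n-\rho\bar X)-(f-\rho\E X)\|\le Cs\omega$. Hence $\|f_n-f\|\le C\omega(s+|\rho|)$ and $|L_n-L|\le C\omega\mu$.
\item $|L_{n,m}-L_m|\le C\omega$ and $|L_{n,q}-L_q-\frac12u^\top(\Sigma_n-\Sigma)u|\le C(s\omega+\omega^2+n^{-1/2})$.
\end{enumerate}
For a single fixed $\rho\in(-1,1)$, item 1 holds with $C$ independent of $\rho$.
\end{lem}

\begin{lem}\label{lem:level}
For all $\rho\in(-1,1)$, $Q\asymp\rho^2+s^2$ and $\|f_n-\rho\bar X\|\le Cs/(1+|\beta|)$. There is a constant $\rho^\circ<1$, which we take larger than $\sqrt{\Crho}$ when the weight is unknown, such that
\begin{equation}\label{eq:level}
L_n\le|m\rho_*\alpha|+\tfrac12q\alpha^2+C\omega\mu-c\mu^2\qquad\text{if $|\rho|\le\rho^\circ$ or $\rho=\rho_*$}.
\end{equation}
Moreover $L_n\le C(\lambda+\omega)\mu-c\mu^2$ for all $\rho\in(-1,1)$.
\end{lem}

This already settles weak signals. Both initializations have $L_n\ge-\omega^2$. If $\lambda\le K\omega$, monotonicity of $L_n$ and Lemma~\ref{lem:level} give $\mu\lesssim\omega$ at all times. Therefore
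\begin{equation}\label{eq:weak}
\lambda\le K\omega\quad\Longrightarrow\quad\ell(\theta_t,\theta_*)\le s_t+\eta\lesssim\sqrt\omega\ \text{ for all }t.
\end{equation}

\subsection{Leaving the origin, and large separation}\label{sec:start}

Let $\bX$ be the $n\times d$ data matrix. For the joint iteration, append to it a column of ones. Let $(\Lambda,v)$ be the top eigenpair of $\bX^\top\bX/n$, with $v$ oriented to have nonnegative inner product with $\theta_*$, and put $\phi=\bX v/\sqrt\Lambda$. On $\R^n$ we use the normalized norms $\|a\|_p=(\frac1n\sum_i|a_i|^p)^{1/p}$ and the corresponding inner product $\ip\cdot\cdot_n$. Let $z_t=(\ip{\theta_t}{X_i}+\beta_t)_{i\le n}$.

\begin{prop}\label{prop:start}
For each small $\epsilon>0$ there is $c_\epsilon>0$ with the following property. Let $\omega\le c_\epsilon\lambda$, and consider either the joint iteration, or the mean iteration with $0\le\rho_*\le c_\epsilon\bar\eta$. With the probability stated in the corresponding theorem, there are a time $\tau$ and a number $\zeta_*$ such that
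\[
\|z_\tau-\zeta_*\phi\|_2\le C\epsilon^2|\zeta_*|,\qquad c\epsilon\sqrt\lambda\le|\zeta_*|\le C\Lambda\epsilon\sqrt\lambda,
\]
where $c,C$ do not depend on $\epsilon$. For random initialization, $\tau\lesssim\lambda^{-1}\log n$. For $\theta_0=0$, $\tau\lesssim\lambda^{-1}\log(\bar\eta/\rho_*)$, and $\zeta_*<0$ only if $\rho_*\bar\eta\le C\omega_1$.
\end{prop}

\begin{prop}\label{prop:large}
There is a constant $R\ge2$ such that Theorems~\ref{thm:known} and~\ref{thm:joint} hold when $\eta\ge R$.
\end{prop}

From now on $R$ denotes this constant. When $\eta\le R$ we have $\sigma\asymp\eta+|\rho_*|$ and $\lambda\asymp\eta(\eta+|\rho_*|)$.

\subsection{The mean iteration for known weight}\label{sec:known}

\begin{prop}[Population iteration, known weight]\label{prop:contract}
Let $\rho=\rho_*\in[0,1)$. For all $\theta,\theta_*\in\R^d$,
\[
f(\theta,\rho)-\theta_*=\big(\kappa_1uu^\top+\kappa_2(I-uu^\top)\big)(\theta-\theta_*),
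\]
where
\[
0\le\kappa_1,\kappa_2\le\kappa(\theta):=\sqrt{1-\rho^2}\,\exp\big(\tfrac45\|\theta\|^2-\ip\theta{\theta_*}\big).
\]
\end{prop}

We will exhibit a ball on which $\kappa\le1$ and which $f$ maps into itself, with enough room to absorb the empirical error.

\subsection{The joint iteration}\label{sec:joint}

The map $(\theta,\rho)\mapsto(-\theta,-\rho)$ commutes with the joint iteration and preserves $L_n$. Using the representative with $\alpha\ge0$, define
\[
\delta=(\rho_*\alpha-m,\ \alpha^2-q),\qquad \cD=|m-\rho_*\eta|+|q-\eta^2|+\lambda\|u-u_*\| .
\]
For $\eta\le R$ we have $\cD\asymp\|\delta\|+\lambda\|u-u_*\|$.

\begin{prop}[Population iteration, unknown weight]\label{prop:pop}
Fix $\bar\rho<1$. For $\eta\le R$, $s\le R+2$ and $|\rho|,|\rho_*|\le\bar\rho$,
\[
\|(L_m,L_q)\|\asymp\|\delta\|,\qquad L_q=\tfrac12(\alpha^2-q)+O\big((\mu+\lambda)\|\delta\|\big),\qquad L(\theta_*,\rho_*)-L(\theta,\rho)\asymp\cD^2 .
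\]
\end{prop}

\begin{prop}[Empirical iteration, unknown weight]\label{prop:emp}
There is a constant $K_2\le K$ such that the following holds in the setting of Theorem~\ref{thm:joint}, for $\eta\le R$, $\lambda\ge K\omega$ and $t\ge\mathsf T$. If $\eta^2<K_2\omega_1$, then $q_t\lesssim\omega_1$. Otherwise
\[
s_t\gtrsim\eta,\qquad \cD_t\lesssim\omega,\qquad |q_t-\eta^2|\lesssim\eta^2\omega/\lambda+\omega_1 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
By \eqref{eq:weak} and Proposition~\ref{prop:large}, we may apply Proposition~\ref{prop:emp}. In its first case $\ell_0\lesssim\sqrt{\omega_1}\lesssim\omega_1/\eta$. In its second case $|s-\eta|\lesssim\eta\omega/\lambda+\omega_1/\eta$. The claims then follow from
\[
\|\theta-\theta_*\|\le|s-\eta|+\eta\|u-u_*\|,\qquad |\rho-\rho_*|\le\big(|m-\rho_*\eta|+|\rho_*||s-\eta|\big)/s.\qedhere
\]
\end{proof}

\subsection{Remaining questions}
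Theorem~\ref{thm:joint} keeps one assumption of \cite{WB}, namely $|\rho_*|\le\Crho<1$, and we do not know how to remove it. We also do not claim that the iteration counts are optimal, or that the bound on $|\rho_t-\rho_*|$ is optimal in its dependence on $d$.

\section{Proofs for Section~\ref{sec:start}}\label{sec:pf-start}

\subsection{Leaving the origin}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
\step{Step 1 (Spectrum)} Deleting the coordinate along $u_*$ from $\bX^\top\bX/n$ leaves a matrix within $C\omega$ of the identity. By interlacing, all eigenvalues of $\bG=\bX\bX^\top/n$ except $\Lambda$ lie in $[0,1+C\omega]$. The population counterpart of $\Lambda-1$ is $\eta^2$ for the mean iteration and $\eta^2/2+(\eta^4/4+\rho_*^2\eta^2)^{1/2}$ for the joint iteration. Hence $\nu:=1-1/\Lambda\asymp\lambda$. Since $\log\Lambda\ge\nu$, we also have $1+C\omega\le\Lambda^{1/16}$.

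\step{Step 2 (Delocalization)} Let $\bx=(\ip{u_*}{X_i})_{i\le n}$. By Chebyshev's inequality, with probability $1-C/n$ we have $\|\bx\|_6\le C\|\bx\|_2$ and $|\ip\bx\one_n|\le(1-c)\|\bx\|_2$. The norms $\|\cdot\|_6$ and $\|\cdot\|_2$ are then equivalent on $\operatorname{span}(\one,\bx)$.

Given $\bx$, the law of $\bX$ is invariant under the orthogonal maps of $\R^n$ that fix $\one$ and $\bx$. If $y=y(\bX)$ is equivariant under these maps, its component orthogonal to $\operatorname{span}(\one,\bx)$ has a uniformly distributed direction. That direction has the law of $\Pi\xi/\|\Pi\xi\|_2$, where $\xi\sim N(0,I_n)$ and $\Pi$ is the projection onto the complement. The function $\xi\mapsto\|\Pi\xi\|_6$ has bounded mean and is $n^{-1/6}$-Lipschitz in the Euclidean norm. By Gaussian concentration,
\begin{equation}\label{eq:deloc}
\|y\|_6\le C\|y\|_2\quad\text{outside an event of conditional probability }Ce^{-cn^{1/3}}.
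\end{equation}
In particular $\|\phi\|_6\le C$.

\step{Step 3 (Linearization)} The mean iteration reads $z_{t+1}=\beta\one+\bG\tanh z_t$. The joint iteration reads $z_{t+1}=\bG\tanh z_t+(\beta_{t+1}-\rho_{t+1})\one$, where $|\rho_{t+1}|\le\|z_t\|_2$. Let $y_0=z_0$, and let $y_{t+1}=\beta\one+\bG y_t$ or $y_{t+1}=\bG y_t$, respectively. As long as $\|z_t\|_2\le\frac12$,
\begin{equation}\label{eq:lin}
\|z_{t+1}-y_{t+1}\|_2\le\Lambda\|z_t-y_t\|_2+\Lambda\|y_t\|_6^3+\|z_t\|_2^3 .
\end{equation}
In Steps 4 and 5 we find $\zeta$ and $a>0$ such that, for all $t$,
\begin{equation}\label{eq:decomp}
y_t=\zeta\Lambda^t\phi+y_t',\qquad\|y'_t\|_6\le a\Lambda^{t/4},\qquad a\le\epsilon^6\sqrt\nu,\qquad a^3\le\epsilon^6\nu|\zeta|,\qquad|\zeta|\le\Lambda\epsilon\sqrt\nu .
\end{equation}
Assume this for now. Let $\zeta_t=|\zeta|\Lambda^t$, let $\tau$ be the first time with $\zeta_t\ge\epsilon\sqrt\nu$, and let $\zeta_*=\zeta\Lambda^\tau$. Then $\tau\le1+3\nu^{-1}\log(\sqrt\nu/a)$. For $k<\tau$, \eqref{eq:decomp} gives $a\Lambda^{k/4}\le a(\epsilon\sqrt\nu/|\zeta|)^{1/4}\le\epsilon^3\sqrt\nu$.

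We show by induction that $\|z_t-y_t\|_2\le\zeta_t$ for $t\le\tau$. If this holds before time $t$, then $\|z_k\|_2\le2\zeta_k+a\Lambda^{k/4}\le\frac12$ for $k<t$, and \eqref{eq:lin} gives
\[
\|z_t-y_t\|_2\le C\sum_{k<t}\Lambda^{t-k}\big(\zeta_k^3+a^3\Lambda^{3k/4}\big)\le C\zeta_t\Big(\sum_{k<t}\zeta_k^2+\frac{a^3}{\nu|\zeta|}\Big)\le C\epsilon^2\zeta_t .
\]
This closes the induction. Finally, $\|y'_\tau\|_2/\zeta_\tau\le a|\zeta|^{-1/4}\zeta_\tau^{-3/4}\le\epsilon^2$ by \eqref{eq:decomp}.

\step{Step 4 (Random initialization)} Let $w_0$ be the initial vector, so that $z_0=\bX w_0$ and $\zeta=\sqrt\Lambda\ip v{w_0}$. With probability $1-Cn^{-1/2}$ we have $n^{-3}\le|\zeta|\le\sqrt\Lambda\,n^{-2}$. Also $\|y_t'\|_6\le\sqrt n\|y_t'\|_2\le2n^{-3/2}\Lambda^{t/16}$. Since $\nu\gtrsim n^{-1/2}/c_\epsilon$, \eqref{eq:decomp} holds with $a=2n^{-3/2}$.

\step{Step 5 (Zero initialization)} Write $\rho=\rho_*$ and $\one=b\phi+\one^\perp$, where $b=\ip\phi\one_n$. Then
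\[
\zeta=\frac{\beta b}\nu,\qquad y'_t=-\frac{\beta b}{\Lambda-1}\phi+\beta\sum_{k=0}^t\bG^k\one^\perp .
\]
By \eqref{eq:E}, $\|\bX w\|_2^2\ge\frac12(\|w\|^2+\ip w{\theta_*}^2)$ for all $w$, and so $\ip{\bX w}\one_n\le C(\rho\bar\eta+\omega)\|\bX w\|_2$. Thus the projection of $\one$ on the range of $\bX$ has norm at most $C\nu$. It follows that $|\zeta|\le C\beta$ and
\[
\|y_t'\|_2\le C\beta(1+\nu t\Lambda^{t/16})\le C\beta\Lambda^{t/8}.
\]
We apply \eqref{eq:deloc} to $y_t'$ for each $t\le n$. For $t>n$ we use $\|y_t'\|_6\le\sqrt n\|y_t'\|_2$ and $\sqrt n\lesssim\Lambda^{t/8}$. Hence \eqref{eq:decomp} holds with $a=C\beta$, provided $|b|\ge C\epsilon^{-6}\rho^2$.

To bound $b$, condition on the unordered pairs $\{\pm X_i\}$. They determine $\Sigma_n$, $v$, $|\phi_i|$ and $|\bx_i|$. The signs are conditionally independent, each takes either value with probability in $[\frac14,\frac34]$, and the conditional mean of $b$ is $\rho\ip\phi{\tanh(\eta\bx)}_n$.

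By the Paley--Zygmund inequality and Step 2, a constant fraction of the $|\phi_i|$ exceed $\frac12$, and a constant fraction of the $|\bx_i|$ exceed $\frac12\|\bx\|_2$. Since $\ip\phi\bx_n=\sqrt\Lambda\ip v{u_*}\ge\|\bx\|_2\ip v{u_*}$, the Davis--Kahan theorem gives
\begin{equation}\label{eq:DK}
\big\|\phi-\bx/\|\bx\|_2\big\|_2\le\|v-u_*\|\le C\omega/\bar\eta^2\le Cc_\epsilon .
\end{equation}
As $\|\tanh(\eta\bx)\|_2\lesssim\bar\eta$, the conditional mean of $b$ is at least $c\rho\bar\eta$. Hoeffding's inequality now shows that $b\ge c\rho\bar\eta-C\omega_1$ with probability $1-e^{-r}$, which is the claim about the sign. It also shows that $\Pb[b<C\epsilon^{-6}\rho^2]\le e^{-cn\rho^2\bar\eta^2}$.

The Kolmogorov--Rogozin inequality \cite{P} states the following. If $k$ of the independent summands of a sum each put mass at most $\frac34$ on every interval of length $h_0$, then the sum puts mass at most $C(1+h/h_0)/\sqrt k$ on every interval of length $h$. With $k\asymp n$ and $h_0\asymp1/n$, we conclude that
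\[
\Pb\big[|b|<C\epsilon^{-6}\rho^2\big]\lesssim\min\big\{\rho^2\sqrt n,\ e^{-cn\rho^2\bar\eta^2}\big\}+n^{-1/2}\lesssim(d+r)^{-1/3}.
\]
The last step uses $\bar\eta^2\sqrt n\ge\sqrt{d+r}$, and follows by comparing $\rho^2\sqrt n$ with $(d+r)^{-1/3}$.
\end{proof}

\subsection{Large separation}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
The case $\rho_*=1$ is trivial, since then $\theta_t=\bar X$ for $t\ge1$. For a small constant $c_1$, let $\mathcal N$ be the set of $(\theta,\beta)$ with
\[
\ip\theta{\theta_*}\ge c_1\eta^2,\qquad\|\theta\|\le2\eta,\qquad|\beta-\beta_*|\le B .
\]
Here $B=2\tanh^{-1}\frac{1+\Crho}2$ for the joint iteration, and $B=1$ for the mean iteration.

\step{Step 1 (Entering $\mathcal N$)} Fix a small $\epsilon$. For the mean iteration with $\rho_*>c_\epsilon$, the iterate $\theta_1=\rho_*\bar X$ is already in $\mathcal N$. In the other cases we apply Proposition~\ref{prop:start}. If $\zeta_*<0$, we relabel $(\theta_*,\rho_*,S)$ as $(-\theta_*,-\rho_*,-S)$. For the mean iteration this makes $|\beta-\beta_*|=2\beta\lesssim\omega$.

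Let $\bS=(S_i)_{i\le n}$. Before relabeling, $\|\sqrt\Lambda\phi-\ip v{\theta_*}\bS\|_2\le2$, so $\|\phi-\bS\|_2\le C/\eta$. For $\zeta>0$ and real $h$ we have $|\tanh(\zeta+\zeta h)-\tanh\zeta|\le C|h|\tanh\zeta$. Hence, after relabeling,
\[
\big\|\tanh z_\tau-\bS\tanh|\zeta_*|\big\|_2\le C(\epsilon^2+1/\eta)\tanh|\zeta_*| .
\]
At time $\tau$ we therefore have $\E_n[ST]\ge c\epsilon$. For the joint iteration we also have $|\E_nT|\le(1+\Crho)/2$. Since $\theta_{\tau+1}=\E_n[ST]\theta_*+\E_n[ZT]$ and $\|\E_n[ZT]\|\le2$, the next iterate is in $\mathcal N$ if $R$ is large.

\step{Step 2 (Contraction)} Let $Y=(X,1)$, let $T_*$ be $T$ at the true parameter, and let
\[
\cI=\{|\ip{u_*}Z|\ge c_1\eta/8\}\cup\{S\beta_*\le-c_1\eta^2/8\}.
\]
Then $\Pb[\cI]\le3e^{-c\eta^2}$, and $|ST_*-1|\le2e^{-\eta^2}$ off $\cI$. So $Y1_\cI$ and $YT_*-(\theta_*,\rho_*)$ have bounded sub-Gaussian norms, and the latter is centered. With probability $1-Ce^{-r}$,
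\[
\|\E_n[YY^\top1_\cI]\|\le C(\eta^{-1}+\omega),\qquad\|\E_n[YT_*]-(\theta_*,\rho_*)\|\le C\omega .
\]

Take $(\theta,\beta)\in\mathcal N$, let $e=\|\theta-\theta_*\|+|\beta-\beta_*|\le4\eta$, and let $\theta_\perp$ be the component of $\theta$ orthogonal to $\theta_*$. Off $\cI$, we have $S(\ip\theta X+\beta)\ge c_1\eta^2/2-|\ip{\theta_\perp}Z|$, and the same holds at the true parameter. Distinguishing whether or not $|\ip{\theta_\perp}Z|\le c_1\eta^2/4$, we obtain off $\cI$
\[
|T-T_*|\le4e^{-c_1\eta^2/2}\,|\ip{\theta-\theta_*}X+\beta-\beta_*|+\frac{8|\ip{\theta_\perp}Z|}{c_1\eta^2}.
\]
Thus $(\E_n[(T-T_*)^21_{\cI^c}])^{1/2}\le Ce/\eta^2$. On $\cI$ we use that $\tanh$ is $1$-Lipschitz and bounded. Altogether,
\[
\|\E_n[YT]-(\theta_*,\rho_*)\|\le C\omega+C(\eta^{-1}+\omega)e,\qquad|\E_nT-\rho_*|\le C(\eta^{-1}+\omega).
\]
For the joint iteration, the second bound keeps $\rho_{t+1}$ away from $\pm1$, so that $|\beta_{t+1}-\beta_*|\lesssim|\rho_{t+1}-\rho_*|$. For large $R$, the set $\mathcal N$ is therefore invariant and $e_{t+1}\le C\omega+e_t/10$. After $C\log(\eta/\omega)$ further steps, $e_t\lesssim\omega$.
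\end{proof}

\section{Proofs for Section~\ref{sec:known}}

\subsection{Population iteration}

\begin{proof}[Proof of Proposition~\ref{prop:contract}]
By \eqref{eq:stein}, $f-\theta_*=(1-A)(\theta-\theta_*)+(A-Q)\theta$. The variable $U=S\ip\theta X\sim N(s\alpha,s^2)$ is independent of $S$, and $ST=\tanh(U+S\beta)$. Moreover,
\[
\Pb[S=\pm1]\,\big(1-\tanh(U\pm\beta)\big)=\tfrac12\sqrt{1-\rho^2}\,e^{-U}\sech(U\pm\beta).
\]
We absorb $e^{-U}$ by a change of measure. Let $V\sim N(s(\alpha-s),s^2)$, $\kappa_0=\sqrt{1-\rho^2}\,e^{s^2/2-s\alpha}$ and $\psi=\sech\cdot\tanh$. Then
\begin{align*}
1-A&=\tfrac12\kappa_0\,\E[\sech(V+\beta)+\sech(V-\beta)]\in[0,\kappa_0],\\
A-Q=\E[ST(1-ST)]&=\tfrac12\kappa_0\,\E[\psi(V+\beta)+\psi(V-\beta)].
\end{align*}
The function $\psi$ is odd, and $\psi'=\sech\cdot(2\sech^2-1)\ge-0.3$. So the last expectation vanishes when $V$ is centered, and its derivative in the mean of $V$ is at least $-0.6$. Hence $A-Q=\kappa_0js(s-\alpha)$ for some $j\le0.3$.

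Since $(s-\alpha)u=uu^\top(\theta-\theta_*)$, the stated formula holds with $\kappa_2=1-A$ and $\kappa_1=1-A+\kappa_0js^2\le\kappa_0e^{0.3s^2}=\kappa(\theta)$. Finally, $s\mapsto\ip u{f(su,\rho)}$ is increasing on $\R$ and equals $\alpha$ at $s=\alpha$. This shows that $\kappa_1\ge0$ when $s\ne\alpha$. When $s=\alpha$ we may take $\kappa_1=0$.
\end{proof}

Define the ball
\[
\mathcal B=\{\Psi\ge0\},\qquad\Psi(\theta)=\tfrac98\ip\theta{\theta_*}-\|\theta\|^2+\tfrac14\rho^2 .
\]
It contains $0$ and $\theta_*$, and $\Psi(\theta_*)=\eta^2/8+\rho^2/4$. We claim that for $\theta\in\mathcal B$,
\begin{equation}\label{eq:ball}
\kappa(\theta)\le\exp\big(-\tfrac14\rho^2-\tfrac1{10}\ip\theta{\theta_*}_+\big),\qquad\Psi(f(\theta,\rho))\ge(1-\kappa(\theta))\Psi(\theta_*).
\end{equation}
The first bound follows from $\frac45s^2\le\frac9{10}s\alpha+\frac15\rho^2$ and $s\alpha\ge-\frac29\rho^2$.

For the second, write $\theta-\theta_*=e_1+e_2$ with $e_1$ parallel and $e_2$ orthogonal to $u$. Then $\Psi(\theta)=\Psi(\theta_*)+\chi(e_1)+\chi(e_2)$, where $\chi(e)=-\frac78\ip e{\theta_*}-\|e\|^2$. Since $-e_2$ is the projection of $\theta_*$ on $u^\perp$, we have $\chi(e_2)=-\|e_2\|^2/8\in[-\Psi(\theta_*),0]$. Together with $\Psi(\theta)\ge0$, this shows that the negative parts of $\chi(e_1)$ and $\chi(e_2)$ sum to at most $\Psi(\theta_*)$. By concavity, $\chi(\kappa_ie_i)\ge\kappa_i\chi(e_i)$. Summing over $i$ proves the claim.

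\subsection{Empirical iteration}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Write $\rho=\rho_*$. If $\sigma^2\le K\omega$, then $\lambda\le K\omega$ and \eqref{eq:weak} applies. So we may assume that $\sigma^2>K\omega$, $\eta\le R$ and $\rho<1$. Fix a small $\epsilon$. We first find an iterate in a set $\mathcal B'\subseteq\mathcal B$ on which $1-\kappa\gtrsim\sigma^2$.

\step{Case $\rho>c_\epsilon\bar\eta$} By \eqref{eq:ball} we may take $\mathcal B'=\mathcal B$, which contains $\theta_0$.

\step{Case $\rho\le c_\epsilon\bar\eta$} Apply Proposition~\ref{prop:start}. We have $\bX\theta_\tau=z_\tau-\beta\one$, $\beta\le\epsilon^2|\zeta_*|$ and $\Sigma_n\succeq I/2$. With \eqref{eq:DK}, this gives $\theta_\tau=\pm a(\theta_*+e)$, where $a\asymp\epsilon$, $a\le\frac12$, $\|e\|\le\eta/10$, and $\pm$ is the sign of $\zeta_*$.

If the sign is negative, replace $\theta_*$ by $-\theta_*$ and let $f$ denote the population map for the new pair $(\theta_*,\rho)$. The data then have weight parameter $-\rho$, so their population map differs from $f$ by
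\[
\rho\,\E\big[(\theta_*+Z)\,h(\ip\theta{\theta_*+Z})\big],\qquad h(y)=\tanh(y-\beta)-\tanh(y+\beta).
\]
Since $|h|,|h'|\le2\beta$, Stein's identity bounds this by $2\rho\beta(\eta+s)$. A negative sign occurs only if $\rho^2\le\rho\bar\eta\le C\omega_1$, so the difference is $O(\omega(\eta+s))$.

In either case $\theta_\tau\in\mathcal B':=\mathcal B\cap\{\|\theta-\theta_*\|\le(1-c\epsilon)\eta\}$. On this set $\ip\theta{\theta_*}\ge c\epsilon\eta^2\gtrsim\sigma^2$, as required.

\step{Convergence} On $\mathcal B$ we have $s\lesssim\sigma$, so $\|f_n-f\|\le C\omega\sigma$ by Lemma~\ref{lem:conc}. The gradient of $\Psi$ is $O(\sigma)$ on the segment between $f$ and $f_n$. For $\theta_t\in\mathcal B'$, Proposition~\ref{prop:contract} and \eqref{eq:ball} give
\[
\Psi(\theta_{t+1})\ge c\sigma^4-C\omega\sigma^2\ge0,\qquad\|\theta_{t+1}-\theta_*\|\le(1-c\sigma^2)\|\theta_t-\theta_*\|+C\omega\sigma .
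\]
For large $K$ these imply $\theta_{t+1}\in\mathcal B'$. Thus $k$ steps after entering $\mathcal B'$, the error is at most $(1-c\sigma^2)^k\eta+C\omega/\sigma$.
\end{proof}

\section{Proofs for Section~\ref{sec:joint}}\label{sec:pf-joint}

\subsection{Population iteration}

\begin{proof}[Proof of Proposition~\ref{prop:pop}]
The set $\mathcal K=\{(m,q):m^2\le\bar\rho^2q,\ q\le(R+2)^2\}$ is compact and convex. For $\vartheta=(m,q)\in\mathcal K$, let $p_\vartheta=\varphi\,e^{l(\vartheta;\cdot)}$, where $\varphi$ is the standard normal density. The projection $\ip uX$ has density $p_{\vartheta+\delta}$, and $\vartheta+\delta\in\mathcal K$.

The function $e^l$ is entire in $\vartheta$, and $e^l\gtrsim\cosh(\sqrt q\,x)$ on $\mathcal K$. By its power series, each derivative of $e^l$ is at most a polynomial in $|x|$ times $\cosh(\sqrt q\,x)$. So the derivatives of $l$ are polynomially bounded on $\mathcal K$, also at $q=0$. Since scores have mean zero,
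\[
(L_m,L_q)^\top=\int\nabla l(\vartheta;x)\,(p_{\vartheta+\delta}-p_\vartheta)(x)\,dx=J(\vartheta,\vartheta+\delta)\,\delta,
\]
where $J$ is a Lipschitz matrix function on $\mathcal K^2$ and $J(\vartheta,\vartheta)$ is the Fisher information. The Fisher information is positive definite, because $\partial_mp_\vartheta$ is odd and nonzero while $\partial_qp_\vartheta$ has a nonzero even part. At the origin $\nabla l=(x,(x^2-1)/2)$, so $J(0,0)=\operatorname{diag}(1,\frac12)$. This proves the expansion of $L_q$.

By compactness, the first claim follows once we show that $(L_m,L_q)\ne0$ for $\delta\ne0$. (For the population likelihood, the absence of spurious stationary points is due to \cite{XHM18}. We give a short proof of the form we need.) If $q=0$, then $(L_m,L_q)=(\delta_1,\delta_2/2)\ne0$.

Suppose $q>0$ and $(L_m,L_q)=0$. Then $p_{\vartheta+\delta}-p_\vartheta$ is orthogonal to $1$, $T$ and $xT$, where $T=\tanh(sx+\beta)$. After division by $\varphi$, this difference is a nonzero combination of $e^{\pm\alpha x}$ and $e^{\pm sx}$ whose coefficients, ordered by exponent, change sign at most twice. By Descartes' rule it has at most two real zeros. Now $T$ is increasing in $x$, and $xT=T(\tanh^{-1}T-\beta)/s$ is a strictly convex function of $T$. Hence some nonzero combination of $1,T,xT$ changes sign exactly where $p_{\vartheta+\delta}-p_\vartheta$ does. This contradicts orthogonality.

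For the last claim, let $F(a)$ be the divergence of the one-dimensional law $P_{a,\rho_*}$ from $N(0,1)$. Then
\[
L(\theta_*,\rho_*)-L(\theta,\rho)=F(\eta)-F(\alpha)+\KL(p_{\vartheta+\delta}\|p_\vartheta).
\]
The last term is $\asymp\|\delta\|^2$, by the positive Fisher information, identifiability and compactness. Next, the derivative of $L$ in the true mean is $sA$. At the true parameter its derivative in $s$ vanishes and $A=Q$. So $F'(a)=aQ\asymp a(\rho_*^2+a^2)$, and
\[
F(\eta)-F(\alpha)\asymp(\eta^2-\alpha^2)(\rho_*^2+\eta^2)\asymp\lambda^2\|u-u_*\|^2.\qedhere
\]
\end{proof}

\subsection{Empirical iteration}

\begin{proof}[Proof of Proposition~\ref{prop:emp}]
We distinguish three cases:
\[
\text{(I) }\ |\rho_*|\le K_1\eta,\ \eta\ge c_0;\qquad\text{(II) }\ |\rho_*|\le K_1\eta,\ \eta<c_0;\qquad\text{(III) }\ |\rho_*|>K_1\eta .
\]
The constants are chosen in the order $\epsilon,K_2,K_1,c_0,K$. In cases I and II we have $\lambda\asymp\eta^2$, so $\eta^2\ge K_2\omega_1$, and the bound on $|q-\eta^2|$ follows from $\cD\lesssim\omega$.

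\step{Step 0 (The level set)} Let $w=(\theta,\beta)$ and $\tilde\Sigma=\E[(X,1)(X,1)^\top]$. Then $\tilde\Sigma\succeq cI$ and $\|\tilde\Sigma-I\|\lesssim\lambda$. Proposition~\ref{prop:start} gives $\|w_\tau-\zeta_*\Lambda^{-1/2}v\|\le C\epsilon^2|\zeta_*|$. Hence $\|w_\tau\|^2\asymp\epsilon^2\lambda$ and $w_\tau^\top(\tilde\Sigma-I)w_\tau\ge c\lambda\|w_\tau\|^2$. Since $y^2/2-y^4/12\le\log\cosh y\le y^2/2$,
\[
L(w)=\E\log\cosh(\ip\theta X+\beta)-\log\cosh\beta-q/2\ge\tfrac12w^\top(\tilde\Sigma-I)w-C\|w\|^4 .
\]
Fix $\epsilon$ small. By Lemma~\ref{lem:conc}, $L_n(w_\tau)\ge c\lambda^2$. Monotonicity and Lemma~\ref{lem:level} then give
\begin{equation}\label{eq:inlevel}
L_n(w_t)\gtrsim\lambda^2\ \text{ and }\ \mu_t\asymp\lambda\quad\text{for all }t\ge\tau,\qquad\sum_{t\ge\tau}g_t\lesssim\lambda^2 .
\end{equation}
From here on $t\ge\tau$.

\step{Step 1 (Gradient domination)} Suppose that for some constant $\bar\rho\in[\Crho,1)$,
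\begin{equation}\label{eq:conf}
|\rho_t|\le\bar\rho\quad\text{and}\quad s_t\gtrsim\eta\qquad\text{for all }t\ge\tau .
\end{equation}
We show that, with $\tau_1=\tau+C\lambda^2\eta^{-6}\log n$,
\begin{equation}\label{eq:coarse}
\cD_t\lesssim\omega\ \text{ for }t\ge\tau_1,\qquad\sum_{t\ge\tau_1}g_t\lesssim\omega^2 .
\end{equation}
By \eqref{eq:basic} and $s+|\rho|=\mu/s$, we have $\|(L_{n,m},L_{n,q})\|\lesssim\sqrt g\,\lambda/s^3$. Lemma~\ref{lem:conc} and Proposition~\ref{prop:pop} give $\|\delta\|\lesssim\omega+\sqrt g\,\lambda/s^3$.

To control the direction, note that \eqref{eq:stein} gives
\[
s\alpha A=qQ+mL_m+2qL_q\ge c\lambda^2-C\lambda\|\delta\| .
\]
So either $\|\delta\|\gtrsim\lambda$, in which case $\cD\lesssim\|\delta\|$, or $A\gtrsim\lambda^2/(s\eta)$. In the latter case we project $\Delta\theta$ on $u^\perp$ and get $\sqrt{2g}\ge cA\eta\|u-u_*\|-C\omega\lambda/s$. This gives $\lambda\|u-u_*\|\lesssim\omega+s\sqrt g/\lambda$. As $q\lesssim\lambda$, in both cases
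\[
\cD^2\lesssim\omega^2+g\lambda^2/s^6\lesssim\omega^2+g\lambda^2/\eta^6 .
\]

Let $E_t=L_n(\theta_*,\rho_*)-L_n(w_t)$. Join $w_t$ to the truth by moving $(m,q)$ along a segment in $\mathcal K$, and then $u$ along a great circle. By Lemma~\ref{lem:conc}, $L_n-L$ changes by $O(\omega\cD_t)$ along this path. Proposition~\ref{prop:pop} therefore gives
\[
c\cD_t^2-C\omega^2\le E_t\le C\cD_t^2+C\omega^2 .
\]
Since $E_{t+1}=E_t-g_t$, we obtain $E_{t+1}-C\omega^2\le(1-c\eta^6/\lambda^2)(E_t-C\omega^2)$. This proves \eqref{eq:coarse}.

\step{Step 2 (Case I)} Here $\lambda\asymp1$, so $s_t\gtrsim1$ by \eqref{eq:inlevel}. To prove \eqref{eq:conf}, it remains to bound $1-|\rho_t|$ from below. With $y=\ip\theta X$ and $\pi=(1-\rho_t)/2$,
\begin{equation}\label{eq:ratio}
\frac{1-\rho_{t+1}}{1-\rho_t}=\E_n\Big[\frac{e^{-2y}}{1-\pi+\pi e^{-2y}}\Big]\ge\E_n\min\{1,e^{-2y}\}\ge e^{-2\E_n|y|}\ge c .
\end{equation}
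By symmetry, $1-|\rho_t|$ shrinks by at most a constant factor in each step.

We claim that it does not shrink at all if $1-|\rho_t|\le\epsilon_1$ and $\|\Delta\theta\|\le\epsilon_1$, for a small constant $\epsilon_1$. Suppose $\rho_t>0$. By Lemma~\ref{lem:level},
\[
\|\theta-\rho_*\theta_*\|\lesssim\omega+1/\log(1/\epsilon_1),
\]
and in particular $|\rho_*|\eta\gtrsim1$. Let $y_*=\rho_*\ip{\theta_*}X$. Since $|\rho_*|\le\Crho$, Jensen's inequality is strict by a constant:
\[
\E e^{-2y_*}=e^{2\rho_*^2\eta^2}\,\E e^{-2\rho_*\eta^2S}\ge1+c .
\]
Choose a constant $M$ with $\E\min\{e^{-2y_*},M\}\ge1+c/2$. The function $\min\{e^{-2y},M\}$ is bounded and $2M$-Lipschitz. Applying Hoeffding's inequality at $y_*$, we get $\E_n\min\{e^{-2y},M\}\ge1+c/4$ for small $\epsilon_1$ and $\omega$. The ratio in \eqref{eq:ratio} is then at least $(1+c/4)/(1+\epsilon_1M)\ge1$. This proves the claim.

By \eqref{eq:inlevel}, at most $C/\epsilon_1^2$ steps have $\|\Delta\theta\|>\epsilon_1$. Thus $1-|\rho_t|\ge\epsilon_1c^{1+C/\epsilon_1^2}$, and \eqref{eq:conf} holds.

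\step{Step 3 (The slow variable)} In cases II and III, $\lambda$ is small. Let $\Phi=q+\log(1-\rho^2)$. When $|\rho_t|\le\rho^\circ$, \eqref{eq:basic} gives
\[
\Delta q=2mL_{n,m}+4qL_{n,q}+O(g),\qquad\Delta\log(1-\rho^2)=-2mL_{n,m}+O(g).
\]
The terms in $L_{n,m}$ cancel, so
\begin{equation}\label{eq:Phi}
\Delta\Phi=4qL_{n,q}+O(g),\qquad\text{and in particular }|\Delta\Phi|\lesssim\lambda^2 .
\end{equation}
We will use the following \emph{barrier argument}. Suppose $\Phi_\tau\ge\Phi^\circ$, and $\Delta\Phi\ge-\varepsilon_t$ whenever $\Phi_t<\Phi^\circ$, where $\varepsilon_t\ge0$. Then $\Phi_t\ge\Phi^\circ-C\lambda^2-\sum_k\varepsilon_k$. In both applications this conclusion implies $|\rho_t|\le\rho^\circ$, so \eqref{eq:Phi} remains valid by induction. Note that $\Phi_\tau\ge-C\lambda$.

\step{Step 4 (Case II)} By \eqref{eq:level} and \eqref{eq:inlevel}, $\alpha\gtrsim\eta$. Hence
\[
L_{n,q}\ge\tfrac12(\alpha^2-q)-C\lambda^2-C\omega\ge0\qquad\text{whenever }q\le c_2\lambda,
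\]
for a small constant $c_2$. Take $\Phi^\circ=-C_1\lambda$ with $C_1$ large. If $\Phi<\Phi^\circ$, then $\rho^2\ge C_1\lambda/2$, so $q=m^2/\rho^2\le c_2\lambda$ and $\Delta\Phi\ge-Cg$. The barrier argument gives $\Phi_t\ge-2C_1\lambda$, so $\rho_t^2\lesssim\lambda$. Since $s(|\rho|+s)\asymp\lambda$, we get $s_t\gtrsim\sqrt\lambda\asymp\eta$. Thus \eqref{eq:conf} holds.

\step{Step 5 (Case III: the drift of $\Phi$)} Now $\lambda\asymp|\rho_*|\eta$ and $\lambda^2\lesssim\eta^2\lesssim\lambda/K_1$. The constants in Steps 5--8 do not depend on $K_1$. In this step assume $|\rho|\le\rho^\circ$. By \eqref{eq:level} and \eqref{eq:inlevel}, $|m|\asymp\lambda$. Also $\|\bar X\|\asymp\lambda$. Put
\[
N=q+\eta^2,\qquad\gamma=\|\bar X-\rho\theta\| .
\]
Expanding $T=\rho+(1-\rho^2)\ip\theta X+O(\ip\theta X^2)$ gives $Q=\rho^2+O(N)$ and $A=\rho\rho_*+O(s\eta+q)$. By \eqref{eq:stein} and item 1 of Lemma~\ref{lem:conc},
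\[
\Delta\theta=\rho(\bar X-\rho\theta)+O\big(s(N+\omega)\big).
\]
Since $|\rho|\asymp\lambda/s$ and $N+\omega\lesssim\lambda$, it follows that
\begin{equation}\label{eq:gamma}
\gamma\lesssim s\sqrt g/\lambda+q\lesssim q+g/\lambda^2 .
\end{equation}

The direction $\hat u=\bar X/\|\bar X\|$ is independent of the centered noise $(Z_i-\E_nZ)_{i\le n}$. Therefore $n\E_n\ip{\hat u}{Z-\E_nZ}^2\sim\chi^2_{n-1}$. Together with \eqref{eq:E}, this gives, with probability $1-Ce^{-r}$,
\[
|\hat u^\top(\Sigma_n-\Sigma)\hat u|\lesssim\eta\omega+\omega^2+\omega_1 .
\]
This is the source of the dimension-free term $\omega_1$. As $\min_\pm\|u\pm\hat u\|\lesssim\gamma/\lambda$, Lemma~\ref{lem:conc} and Proposition~\ref{prop:pop} yield
\[
L_{n,q}=\tfrac12(\alpha^2-q)+O\big(\lambda\|\delta\|+(s+\eta)\omega+\omega^2+\omega_1+\omega\gamma/\lambda\big).
\]
Here $\lambda\|\delta\|+\eta^2-\alpha^2\lesssim\eta^2\cD/\lambda$ and $(s+\eta)\omega+\omega^2\lesssim N\omega/\lambda$. Using \eqref{eq:Phi}, \eqref{eq:gamma} and $q\gtrsim\lambda^2$, we obtain
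\begin{equation}\label{eq:drift}
\big|\Delta\Phi-2q(\eta^2-q)\big|\lesssim q\Big(\frac{\eta^2}\lambda\cD+\frac\omega\lambda N+\omega_1+\frac g{\lambda^2}\Big).
\end{equation}
Finally, $\|\rho\theta-\rho_*\theta_*\|\le\gamma+C\omega$, so $\cD\lesssim\gamma+\omega+N$. Consequently
\begin{equation}\label{eq:drift2}
\big|\Delta\Phi-2q(\eta^2-q)\big|\le q\big(\epsilon_2N+C\omega_1+Cg/\lambda^2\big),\qquad\epsilon_2=C(1/K_1+1/K).
\end{equation}

\step{Step 6 (Case III: upper bound on $q$)} Let $\bar N=\eta^2+\omega_1$, so that $\bar N\lesssim\epsilon_2\lambda$. Call a time \emph{high} if $q\ge C_2\bar N$, for a large constant $C_2$. At a high time $\rho^2=m^2/q\le\frac14$, and by \eqref{eq:drift2},
\[
\Delta\Phi\le-q^2+Cg/\lambda,\qquad-C\lambda^2/q\le\Phi\le q-c\lambda^2/q .
\]
By \eqref{eq:inlevel}, the terms $Cg/\lambda$ sum to $O(\lambda)$. At high times $\Phi\in[-C\lambda^2/\bar N,C\lambda]$. So a time that is not high occurs within $C\lambda^2/\bar N^3$ steps.

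Consider any later run of high times. Lemma~\ref{lem:level} gives $s_{t+1}\le\|\bar X\|+Cs_t$. So the run starts with $q\lesssim\bar N$, and hence with $\Phi\le-c\lambda^2/\bar N$. During the run $\Phi$ rises by at most $C\lambda$, which is much smaller than $\lambda^2/\bar N$. Thus $\lambda^2/q\gtrsim\lambda^2/\bar N$ throughout the run. We conclude that
\begin{equation}\label{eq:qup}
q_t\lesssim\eta^2+\omega_1\qquad\text{for all }t\ge\tau+C\lambda^2/\bar N^3 .
\end{equation}
This proves the proposition when $\eta^2<K_2\omega_1$. From now on $\eta^2\ge K_2\omega_1$.

\step{Step 7 (Case III: confinement)} Take $\Phi^\circ=\log(1-\rho_*^2/\Crho)$. Then $\Phi_\tau\ge\Phi^\circ$, because $\lambda\lesssim\rho_*^2/K_1$. Suppose $\Phi<\Phi^\circ$. Then $\rho^2\ge\rho_*^2/\Crho$, so $q\lesssim\eta^2$, and more precisely
\[
q\le\Crho\big(|\rho_*|\eta+C\omega+\gamma\big)^2/\rho_*^2 .
\]
Let $c_3$ be a small constant. If $\gamma\le c_3\lambda$, then $q\le(1-c)\eta^2$, and \eqref{eq:drift2} gives $\Delta\Phi\ge-Cqg/\lambda^2$ for large $K_2$ and small $\epsilon_2$. If $\gamma>c_3\lambda$, then \eqref{eq:gamma} gives $g/\lambda^2\gtrsim\lambda\gtrsim N+\omega_1$, and the same bound on $\Delta\Phi$ follows.

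These errors sum to $O(\eta^2)$. By the barrier argument, $\log(1-\rho_t^2)\ge\Phi^\circ-C\lambda$. Hence $|\rho_t|\le\rho^\circ$ and $|\rho_t|\lesssim|\rho_*|$. It follows that $s_t=|m_t/\rho_t|\gtrsim\eta$. So \eqref{eq:conf} and \eqref{eq:coarse} hold.

\step{Step 8 (Case III: final accuracy)} After $\tau+C\lambda^2\eta^{-6}\log n$ steps we have $\cD\lesssim\omega$, and $q\asymp\eta^2$ by \eqref{eq:qup}. Let
\[
\xi=\eta^2\omega/\lambda+\omega_1,\qquad\Phi_*=\eta^2+\log(1-\rho_*^2).
\]
View $\Phi=q+\log(1-m^2/q)$ as a function of $(m,q)$. On the segment from $(\rho_*\eta,\eta^2)$ to $(m,q)$, we have $\partial_q\Phi\asymp\lambda^2/\eta^4$ and $|\partial_m\Phi|\lesssim\lambda/\eta^2$. Since $|m-\rho_*\eta|\lesssim\omega$,
\begin{equation}\label{eq:Phiq}
\Phi_t-\Phi_*=a_t\big(q_t-\eta^2+O(\xi)\big),\qquad a_t\asymp\lambda^2/\eta^4 .
\end{equation}
Substituting this into \eqref{eq:drift} gives
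\[
\Phi_{t+1}-\Phi_*=(1-2q_t/a_t)(\Phi_t-\Phi_*)+O\big(\eta^2\xi+\eta^2g_t/\lambda^2\big),\qquad2q_t/a_t\asymp\eta^6/\lambda^2\ll1 .
\]
By \eqref{eq:coarse}, the remaining $g_t$ sum to $O(\omega^2)$. After $C\lambda^2\eta^{-6}\log n$ further steps,
\[
|\Phi_t-\Phi_*|\lesssim\frac{\lambda^2}{\eta^4}\xi+\frac{\eta^2\omega^2}{\lambda^2}\lesssim\frac{\lambda^2}{\eta^4}\xi ,
\]
where we used $\eta^4\omega\lesssim\lambda^3$. By \eqref{eq:Phiq}, $|q_t-\eta^2|\lesssim\xi$.

In all cases $\tau\lesssim\lambda^{-1}\log n\lesssim\lambda^2(\eta^2+\omega_1)^{-3}\log n$, so the total time is at most $\mathsf T$.
\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:conc}}\label{app:conc}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Let
\[
G(y)=\tanh(y+\beta)-\rho,\qquad H(y)=\frac12\Big(\tanh(y+\beta)-\frac\rho{1-\rho^2}\frac{G(y)}y\Big).
\]
Both functions vanish at $0$, and $H'(0)=\frac12$. Their first two derivatives in $y$, and the $\rho$-derivatives of these, are bounded for $|\rho|\le\bar\rho$. The bounds on $G'$ and $G''$ hold for all $\rho$. With $x=\ip uX$,
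\[
T=\rho+G(sx),\qquad\partial_ml=\frac{G(sx)}{(1-\rho^2)s},\qquad\partial_ql=-\frac12+\frac{xH(sx)}s .
\]
For $F\in\{G,H\}$, put $\tilde F(y)=F(y)-F'(0)y$. The linear parts are controlled by \eqref{eq:E}, and the bound on $L_n-L$ follows from the bound on $f_n-f$ by integrating in $s$. It therefore suffices to prove that, uniformly over $\|u\|,\|v\|\le1$, $s$ and $\rho$,
\begin{equation}\label{eq:chain}
|(\E_n-\E)W|\le C(s\omega+\omega^2+n^{-1/2}),\qquad W=\ip v{(X,1)}\,\tilde F(sx)/s .
\end{equation}

For $s\le1/n$ this follows from $|\tilde F(y)|\le Cy^2$ and $\max_i|x_i|\le C\sqrt n$. Split the remaining range into blocks $[s_j,2s_j]$, with $s_j=2^{-j}(R+2)$ and $1\le j\lesssim\log n$. On a block, $W$ depends on the parameter $(u,v,s/s_j,\rho)$, which ranges over a bounded convex set of dimension $2d+3$. We have
\[
|\tilde F'(y)|\le C\min\{1,|y|\},\qquad|\tilde F(y)|+|\partial_\rho\tilde F(y)|\le C|y|\min\{1,|y|\}.
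\]
So $W$, and each of its unit directional derivatives in the parameter, is bounded by $C\,\Xi_1\Xi_2\min\{1,s_j\Xi_3\}$, where the $\Xi_i$ have bounded sub-Gaussian norms. For $k\ge2$, the $k$th moment of this bound is at most $s_j^2C^kk!$.

By Bernstein's inequality, if $W$ and $W'$ have parameters at distance $h$, then with probability $1-2e^{-y}$,
\[
|(\E_n-\E)(W-W')|\le Ch\big(s_j\sqrt{y/n}+y/n\big).
\]
The same bound holds for a single $W$, with $h=1$. Now chain along nets of mesh $2^{-k}$, taking $y=C(k+1)(d+r+j)$ at level $k$. With probability $1-Ce^{-r-j}$, the supremum over the block is at most
\[
C\Big(s_j\sqrt{\frac{d+r+j}n}+\frac{d+r+j}n\Big).
\]
Since $s_j\sqrt{j/n}+j/n\lesssim n^{-1/2}$, a union bound over $j$ proves \eqref{eq:chain}. For a single $\rho$, item 1 uses only the bounds on $G'$ and $G''$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
The bound $Q\lesssim\rho^2+s^2$ follows from $|T|\le|\rho|+|\ip\theta X|$. Given $S$, we have $T=\tanh(a+s\ip uZ)$ with $|a-\beta|\le Rs$. Its conditional second moment is at least $\frac14\tanh^2(|a|+s/2)\gtrsim\rho^2+s^2$.

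Distinguishing whether or not $|y|\le|\beta|/2$ gives $|G(y)|\le C|y|/(1+|\beta|)$. The bound on $f_n-\rho\bar X=\E_n[XG(\ip\theta X)]$ follows by Cauchy--Schwarz. Choose $\rho^\circ$ so that this bound is at most $s/2$ for $|\rho|>\rho^\circ$. Integrating $\partial_sL_n=\ip u{f_n}-s$ then gives $L_n\le s\|\bar X\|-s^2/4$ for such $\rho$. This is the last claim in that range, where $\mu\asymp s$.

Finally, $|\tanh(\beta+y)+\tanh(\beta-y)|\le2|\rho|$ for all $y$, and so $|A|\le|\rho\rho_*|+s|\alpha|$. Integrating $\partial_sL=A\alpha-Qs$ in $s$ and using Lemma~\ref{lem:conc} proves \eqref{eq:level}. This implies the last claim for $|\rho|\le\rho^\circ$.
\end{proof}

\section{Minimax rates}\label{app:minimax}

Item 1 below is a variant of the lower bounds in \cite{WZ,WB}. We include it in order to cover the loss $\ell_0$ and all $d\ge1$.

\begin{thm}\label{thm:minimax}
Let $\eta>0$, $\rho\in[0,1]$, $\bar\eta=\min\{\eta,1\}$ and $\sigma=\min\{\eta+\rho,1\}$. For every estimator $\hat\theta$, each of the following events has probability at least $1/4$ under some parameter of the indicated class with $\eta\le\|\theta_*\|\le2\eta$.
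\begin{enumerate}
\item For $\rho_*=\rho$: the event $\ell_0(\hat\theta,\theta_*)\ge c\min\{\eta,\sigma^{-1}\sqrt{d/n}\}$.
\item For $\rho_*\in[\rho/2,\rho]$, where $\rho\le\Crho$: the event $\ell_0(\hat\theta,\theta_*)\ge c\min\{\eta,\sigma^{-1}\sqrt{d/n}+1/(\bar\eta\sqrt n)\}$.
\item For $\rho_*=\rho$, where $\rho\bar\eta\le cn^{-1/2}$: the event $\ell(\hat\theta,\theta_*)\ge\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $e_1$ be a unit vector. On the ball of radius $\eta/2$ centered at $\frac32\eta e_1$, the losses $\ell$ and $\ell_0$ agree, and
\[
\KL(P_{\theta,\rho}\|P_{\theta',\rho})\lesssim\sigma^2\|\theta-\theta'\|^2 .
\]
For $\eta\le1$ and $\rho\le\frac12$, this is Proposition~\ref{prop:pop}. Otherwise $\sigma\ge\frac12$, and it follows by revealing $S$. A concentric ball of radius $h=c\min\{\eta,\sigma^{-1}\sqrt{d/n}\}$ contains $4^d$ points at mutual distance at least $h/4$. Fano's inequality gives item 1.

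For item 2, in view of item 1 it suffices to take $\eta\le1$ and prove the lower bound $h/2$, where $h=c\min\{\eta,1/(\eta\sqrt n)\}$. The parameters $(\eta e_1,\rho)$ and $((\eta+h)e_1,\rho\eta/(\eta+h))$ have the same $m$ and the same $u$. By Proposition~\ref{prop:pop}, their divergence is $O(\eta^2h^2)\le c/n$. Le Cam's two-point bound applies.

For item 3, let $\|\theta\|=\eta$. If $\rho\le\frac12$, the likelihood ratio of $P_{\theta,\rho}$ to $P_{-\theta,\rho}$ is $(1+\rho\tanh\ip\theta x)/(1-\rho\tanh\ip\theta x)$, so their $\chi^2$-divergence is $O(\rho^2\bar\eta^2)$. If $\rho>\frac12$, then $\eta\le1$ and their divergence is at most $2\eta^2\le8\rho^2\bar\eta^2$. Le Cam's bound applies again.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BWY} S.~Balakrishnan, M.~J. Wainwright, and B.~Yu. Statistical guarantees for the EM algorithm: From population to sample-based analysis. \emph{Ann. Statist.}, 45(1):77--120, 2017.
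\bibitem{BKL} X.~Bing, D.~Kong, and B.~Li. Convergence and optimality of the EM algorithm under multi-component Gaussian mixture models. \emph{Biometrika}, 113(3), 2026. arXiv:2509.08237.
\bibitem{DTZ} C.~Daskalakis, C.~Tzamos, and M.~Zampetakis. Ten steps of EM suffice for mixtures of two Gaussians. In \emph{COLT}, 2017.
\bibitem{DLR} A.~P. Dempster, N.~M. Laird, and D.~B. Rubin. Maximum likelihood from incomplete data via the EM algorithm. \emph{J. Roy. Statist. Soc. B}, 39(1):1--22, 1977.
\bibitem{DWYZ} N.~Doss, Y.~Wu, P.~Yang, and H.~H. Zhou. Optimal estimation of high-dimensional location Gaussian mixtures. arXiv:2002.05818.
\bibitem{DHL} S.~S. Du, W.~Hu, and J.~D. Lee. Algorithmic regularization in learning deep homogeneous models: Layers are automatically balanced. In \emph{NeurIPS}, 2018.
\bibitem{Dw} R.~Dwivedi, N.~Ho, K.~Khamaru, M.~J. Wainwright, M.~I. Jordan, and B.~Yu. Singularity, misspecification and the convergence rate of EM. \emph{Ann. Statist.}, 48(6):3161--3182, 2020.
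\bibitem{LH1} Z.~Luo and A.~Hashemi. Unveiling the cycloid trajectory of EM iterations in mixed linear regression. arXiv:2405.18237.
\bibitem{LH2} Z.~Luo and A.~Hashemi. Characterizing evolution in expectation-maximization estimates for overspecified mixed linear regression. arXiv:2508.10154.
\bibitem{P} V.~V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.
\bibitem{SS} D.~St\"oger and M.~Soltanolkotabi. Small random initialization is akin to spectral learning: Optimization and generalization guarantees for overparameterized low-rank matrix reconstruction. arXiv:2106.15013.
\bibitem{V} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{WB} N.~Weinberger and G.~Bresler. The EM algorithm is adaptively-optimal for unbalanced symmetric Gaussian mixtures. \emph{J. Mach. Learn. Res.}, 23(103):1--79, 2022. Section numbers refer to arXiv:2103.15653.
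\bibitem{WZ} Y.~Wu and H.~H. Zhou. Randomly initialized EM algorithm for two-component Gaussian mixture achieves near optimality in $O(\sqrt n)$ iterations. \emph{Math. Stat. Learn.}, 4:143--220, 2021.
\bibitem{XHM16} J.~Xu, D.~Hsu, and A.~Maleki. Global analysis of expectation maximization for mixtures of two Gaussians. In \emph{NeurIPS}, 2016.
\bibitem{XHM18} J.~Xu, D.~Hsu, and A.~Maleki. Benefits of over-parameterization with EM. In \emph{NeurIPS}, 2018.
\end{thebibliography}

\end{document}
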